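\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Locality problem, undetected photons and Eberhard's limit\\ for arbitrarily many polarizer settings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A hidden variable such as the impact point of a photon may decide whether the photon is detected. We ask up to which detection efficiency local models of this kind reproduce EPR experiments on the state $\cos\theta|HH\rangle+\sin\theta|VV\rangle$. An exact local model is constructed for all orientations of two-channel linear polarizers simultaneously, at an efficiency that tends to $2/3$ as $\theta\to0$. This matches Eberhard's bound. In the limit of weak entanglement, neither further polarizer angles nor any other Bell inequality can lower his threshold.
\end{abstract}

\section{Introduction}

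Bell's inequalities \cite{bell} turned the locality problem of Einstein, Podolsky and Rosen \cite{epr} into an experimental one. Lokaj\'{\i}\v{c}ek \cite{lok} argued that they cannot be derived when the result depends on the impact point of each photon in the atomic lattice of its polarizer. As stated, this is incorrect (Sec.~2). Such a variable may, however, decide whether the photon is registered, and a local model can then imitate quantum correlations \cite{pearle}. The real problem is how high the detection efficiency $\eta$ must be to exclude this.

Eberhard \cite{eb} showed that any $\eta>2/3$ suffices, with two linear polarizer settings per side and a sufficiently weakly entangled state. The loophole-free photon experiments \cite{exp} follow his approach. The value $2/3$ is optimal for two settings \cite{ls,mp}. For $m$ settings per side, the general local model of Massar and Pironio \cite{mp} reaches only $2/(m+1)$, which tends to zero. The models of Larsson \cite{lar} and of Gisin and Gisin \cite{gg} allow unlimited settings, but they concern the maximally entangled state.

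Four-setting inequalities were examined numerically in \cite{bg}, without an improvement on Eberhard's value. Yet further settings do help in neighbouring situations. If one detector is perfect, a third setting lowers the threshold of the other from $1/2$ to about $0.43$ for weakly entangled qubits \cite{bgss}. With four-dimensional systems, four settings lower the symmetric threshold to $0.618$ \cite{vpb}.

Can additional polarizer angles, then, improve on $2/3$ in Eberhard's regime? Or does one local model cover all angles up to this value?

We shall prove the second alternative. Sec.~2 states the result and Sec.~3 recalls the known upper bound. The model is built in Secs.~4--6. It starts from the planar form \cite{lar} of the Kochen--Specker model \cite{ks}, whose spherical form was applied to partially entangled states, with communication, in \cite{rq}. The new steps are a coupling of two such models and its completion to an exact model.

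\section{EPR experiment and hidden variables deciding on detection}

Each photon meets a linear polarizer whose two channels correspond to the directions $\alpha$ and $\alpha+\pi/2$, measured from the vertical modulo $\pi$. It is registered in one of the channels or not at all. A local model is a probability space of hidden variables $\Lambda$ with registration probabilities $f_\alpha(\Lambda),g_\beta(\Lambda)\ge0$ obeying
\begin{equation}
f_\alpha+f_{\alpha+\pi/2}\le1,\qquad g_\beta+g_{\beta+\pi/2}\le1 .\label{excl}
\end{equation}
The coincidence probability is $\int f_\alpha g_\beta\,d\Lambda$.

In \cite{lok} the source emits variables $\Lambda=(\lambda,\lambda')$ distributed independently of the settings. The effective impact parameter ${\bf b}_\alpha(\lambda')$ is a function of $\lambda'$ and the local setting. Its distribution may depend on $\alpha$, but $f_\alpha(\Lambda)=p_\alpha(\lambda,{\bf b}_\alpha(\lambda'))$ has the above form. All Bell inequalities for the complete data therefore hold (compare \cite{ch,gl}).

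Let $0<\theta\le\pi/4$ and $\epsilon=\tan\theta$. We label the directions by $a=\tan\alpha/\epsilon$ and $b=\tan\beta/\epsilon$, allowing $\infty$, and write $f(a)$, $g(b)$. Put
\[
n(a)=\cos^2\alpha=\frac1{1+\epsilon^2a^2},\qquad s(a)=1-n(a).
\]
For the state $\cos\theta|HH\rangle+\sin\theta|VV\rangle$, the ideal coincidence and single probabilities are $Q\sin^2\theta$ and $q\sin^2\theta$, where
\begin{equation}
Q(a,b)=n(a)n(b)(1+\epsilon ab)^2,\qquad q(a)=n(a)(1+a^2)=n(a)+s(a)/\epsilon^2 .
\end{equation}
A model \emph{works at efficiency $\eta$} if, for all $a$ and $b$,
\begin{gather}
\int f(a)g(b)=\eta^2Q(a,b)\sin^2\theta,\nonumber\\
\int f(a)=\eta\,q(a)\sin^2\theta,\qquad\int g(b)=\eta\,q(b)\sin^2\theta .\label{model}
\end{gather}
These equations fix all nine joint probabilities, including those of non-detection, at their quantum values with independent losses. Single-channel experiments are a special case. Let $\eta^*(\theta)$ be the supremum of the efficiencies at which a model works. Discarding detections at random gives a model at every smaller efficiency.

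\medskip\noindent{\bf Theorem.} \emph{There is an absolute constant $K$ such that, for all sufficiently small $\theta$,}
\begin{equation}
\frac23-K\,\frac{\ln\ln(1/\theta)}{\ln(1/\theta)}\;\le\;\eta^*(\theta)\;\le\;\frac{2(1+\epsilon)}{3+\epsilon}.\label{main}
\end{equation}
\emph{In particular, $\lim_{\theta\to0}\eta^*(\theta)=2/3$.}

\medskip
Below, $y_+=\max(y,0)$, and all constants implied by $O(\cdot)$ are absolute.

\section{Approach of Clauser, Horne and Eberhard}

The upper bound is known \cite{eb,vpb}. Every local model obeys \cite{ch}
\[
\int\bigl[f(a)g(b)+f(a)g(b')+f(a')g(b)-f(a')g(b')\bigr]\le\int\bigl[f(a)+g(b)\bigr].
\]
Choose $a=b=0$ and $a'=-b'=\epsilon^{-1/2}$. The four values of $Q$ are $1$, $1/(1+\epsilon)$, $1/(1+\epsilon)$ and $0$. Hence $\eta\,[1+2/(1+\epsilon)]\le2$, which is the right-hand inequality in (\ref{main}).

\section{Approach of Kochen and Specker}

We assemble the model from unnormalized parts. A \emph{scheme} is a finite measure space with functions $f,g\ge0$ obeying (\ref{excl}). Its \emph{kernel} is $\int f(a)g(b)$, its \emph{loads} are $\int f(a)$ and $\int g(b)$, and its \emph{mass} is its total measure. These quantities add under disjoint unions and scale with the measure.

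\medskip\noindent{\bf Lemma 1.} \emph{Let $\kappa\ge3/2$. If a scheme has kernel $2Q$, loads at most $2\kappa q$ and mass at most $\frac52\epsilon^{-2}$, then $\eta^*(\theta)\ge1/\kappa$.}

\medskip\noindent\emph{Proof.} Multiply the measure by $\frac12\sin^2\theta$, so that the mass is at most $5/4$. Put $P=q\sin^2\theta$. Summing the kernel over the two channels of the other side shows that each load $\ell$ satisfies $P\le\ell\le\kappa P$. Add a point of mass $\kappa-1$ with $g=0$ and $f=(\kappa P-\ell)/(\kappa-1)\le P$, and a corresponding point for the other side. The mass is now at most $5/4+2(\kappa-1)\le\kappa^2$. Complete it to $\kappa^2$ by a point with $f=g=0$, and divide the measure by $\kappa^2$. This gives (\ref{model}). \hfill$\square$

\medskip
Choose $\rho_1,\rho_2\ge1$ with $\rho_1\rho_2=1/\epsilon$, and $M\ge1$. Call $a$ \emph{inner} if $|a|<\rho_1/M$ and \emph{outer} if $|a|\ge M\rho_1$. The remaining values form the \emph{gap}. Classify $b$ in the same way with $\rho_2$. Two perpendicular directions are never both inner. With $U=a/\rho_1$ and $V=b/\rho_2$,
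\begin{equation}
Q=n(a)n(b)(1+UV)^2=\epsilon^{-2}s(a)s(b)\Bigl(1+\frac1{UV}\Bigr)^2.\label{two}
\end{equation}
In each of the following schemes, $f$ and $g$ vanish outside the classes named.

\medskip\noindent{\bf Inner $a$ and outer $b$.} For an angle $\chi$ define
\[
C(\chi,a)=\bigl((1-a^2)\cos\chi+2a\sin\chi\bigr)_+ .
\]
Let $H_b(\chi)$ be the indicator of $\cos(\chi-2\beta)>0$. Since $C=(1+a^2)\cos(\chi-2\arctan a)_+$, integration over the circle gives the identities underlying \cite{ks,lar}:
\begin{equation}
n(a)\int C\,H_b\,d\chi=2Q(a,b),\qquad n(a)\int C\,d\chi=2q(a).\label{ks}
\end{equation}
For inner $a$ we have $C\le e(\chi):=1+2\rho_1+\rho_1^2(-\cos\chi)_+$. Given any $0\le c'\le C$, take the measure $e\,d\chi$ and
\begin{equation}
f(a)=n(a)c'(\chi,a)/e(\chi),\qquad g(b)=H_b(\chi).\label{mixed}
\end{equation}
This scheme has kernel $n\int c'H_b$, inner load $n\int c'$ and mass $O(\rho_1^2)$.

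To bound its outer load, put $\tau=\min(1,|\tan\beta|)\ge1/\rho_1$. Where $H_b=1$ we have $(-\cos\chi)_+\le2\tau$. Also $q(b)\ge\tau^2/(2\epsilon^2)$. Thus
\begin{equation}
\int eH_b\,d\chi\le\pi(3\rho_1+2\rho_1^2\tau)\le5\pi\rho_1^3\tau^2\le10\pi\epsilon^2\rho_1^3\,q(b).\label{outer}
\end{equation}
The same construction applies with the sides exchanged.

\medskip\noindent{\bf Nearly factorized kernels.} Let $F$ be $n$ or $s$, restricted to given classes. Consider a kernel $kF(a)F(b)(1+R)$, where $R$ is a sum or integral of products $X(a)X'(b)$. Suppose the total of $\sup|X|\sup|X'|$ is at most $\gamma^2\le1$. After rescaling, $R$ is an average of such products with $|X|,|X'|\le\gamma$. Take an independent fair sign $\xi$ and
\begin{equation}
f=F\,\frac{1+\xi X}{1+\gamma},\qquad g=F\,\frac{1+\xi X'}{1+\gamma}.\label{near}
\end{equation}
With mass $k(1+\gamma)^2$ this has the required kernel and loads $k(1+\gamma)F$. Condition (\ref{excl}) holds because $f,g\le F$.

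\medskip\noindent{\bf A crude scheme.} Take $M=1$ and $\rho_1=\rho_2=\epsilon^{-1/2}$, so that there is no gap. Cover the two mixed cases by (\ref{mixed}) with $c'=C$. For two inner directions use mass $32$, independent fair signs $\xi,\xi'$, and
\[
f=\tfrac14n(a)(1+\xi U)(1+\xi'U),\qquad g=\tfrac14n(b)(1+\xi V)(1+\xi'V).
\]
For two outer directions use mass $32\epsilon^{-2}$ and replace $n,U,V$ by $s,1/U,1/V$. By (\ref{two})--(\ref{outer}), the union ${\cal S}_0$ has kernel $2Q$, loads $O(q)$ and mass $O(\epsilon^{-2})$.

Our task is to reduce these loads to $(3+o(1))q$.

\section{A new kind of coupled hidden variables}

By (\ref{ks}), the mixed cases already put a load $2q$ on each inner direction. The same detections must therefore also supply part of the inner--inner kernel, which is close to $2$. We achieve this by cutting $C$ into pieces and coupling the pieces of the two sides.

A \emph{pool} is a finite measure space with a function $\phi(\cdot,a)\in[0,1]$ for each real $a$. Its \emph{profile} is $\int\phi(\cdot,a)$. A \emph{labelled pool} is given by a bounded density $m(\chi)$ on the circle and a \emph{content} $0\le c(\chi,a)\le m(\chi)$, with $\phi=c/m$. Write $r=|a|$, $x=a^2$ and
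\begin{equation}
w=\min\bigl(1,\tfrac52x\bigr),\qquad u=\min\bigl(1,\tfrac34(x-\tfrac25)_+\bigr),\qquad p=1-\tfrac25w-\tfrac35u .
\end{equation}

\medskip\noindent{\bf Lemma 2.} \emph{There are six labelled pools, with contents summing to at most $C$, whose masses and profiles are}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&D&A&B&E&L_1&L_2\\ \hline
\text{mass}&1&\frac25&\frac43&\frac{24}{25}&\frac85&\frac{84}{25}\\
\text{profile}&p&A(r)&\frac35(1-u)&E(r)&\frac45w&\frac{42}{25}u
\end{array}
\]
\emph{where}
\begin{equation}
A(r)+\tfrac12E(r)=\tfrac25p .\label{AE}
\end{equation}
\emph{The first four are carried by $\cos\chi>0$. The last two are carried by $\cos\chi<0$ and satisfy $c(\chi,a)\,c(\chi,-a)=0$.}

\medskip\noindent\emph{Proof.} We define the pools for $0<\chi<\pi$ and extend them by $m(-\chi)=m(\chi)$ and $c(-\chi,a)=c(\chi,-a)$. The mass is then $2\int_0^\pi m$, and the profile is $\int_0^\pi[c(\chi,r)+c(\chi,-r)]$. For $y,z\ge0$ put
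\[
S(y,z)=\int_0^{\pi/2}(y\cos\chi-z\sin\chi)_+\,d\chi=\sqrt{y^2+z^2}-z .
\]
We shall use $S\le y^2/(2z)$ and $0\le-\partial_zS\le y^2/(2z^2)$. For $v\ge0$, the bound $S\le v$ is equivalent to $y^2\le v^2+2vz$.

\medskip\noindent\emph{Step 1: the pools $L_1,L_2$.} For $\pi/2<\chi<\pi$, the function $C(\chi,r)$ is nondecreasing in $r$. Its integral is $2x$ for $r\le1$ and $x+2r-1$ for $r\ge1$. Let $C_y$ be the member of this family with integral $y$. Take
\begin{align*}
L_1:&\quad m=C_{4/5}, &&c(\chi,r)=C_{4w/5},\\
L_2:&\quad m=C_{62/25}-C_{4/5}, &&c(\chi,r)=C_{4/5+42u/25}-C_{4/5},
\end{align*}
with $c(\chi,-r)=0$ in both. Since $u>0$ implies $w=1$, the contents sum to $C_y$ with
\[
y=\tfrac45w+\tfrac{42}{25}u\le\min(2x,1+x).
\]
Their sum is therefore at most $C$.

\medskip\noindent\emph{Step 2: some integrals.} For the rest of the proof $0<\chi<\pi/2$. For $x>26/15$ we have $p=1-u=0$, and we give the other four pools zero content. We divide the remaining values into four ranges, with $\sigma=51/140$:
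\begin{align*}
{\rm I}&:\ r\le\sigma/2,& {\rm II}&:\ \sigma/2<r\le0.4,\\
{\rm III}&:\ 0.16<x\le0.4,& {\rm IV}&:\ 0.4<x\le26/15 .
\end{align*}
In I--III we have $p=1-x$ and $u=0$. In IV we have $p=\frac35(1-u)=0.78-0.45x$. Define
\begin{gather*}
h_t=(\cos\chi+t\sin\chi)_+,\\
m_D=(\tfrac34\cos\chi-\tfrac5{16}\sin\chi)_+,\qquad m_A=h_{-\sigma}-m_D .
\end{gather*}
Then $\int h_{-\sigma}=0.7$, $\int m_D=0.5$ and $0\le m_A\le\frac14\cos\chi$. The largest profile available to a density $m$ is
\[
\Pi[m]=\sum_\pm\int_0^{\pi/2}\min\bigl(m,C(\chi,\pm r)\bigr)\,d\chi .
\]
Let $l^\pm=(1-x)\cos\chi\pm2r\sin\chi$. We have $\int(l^-)_+=(1-r)_+^2$ and $\int(-l^+)_+=(r-1)_+^2$. It follows that
\[
\Pi[m]=\int m+(1-r)^2-
\begin{cases}
\int(m-l^+)_+&\text{if }m\ge l^-,\\[1mm]
\int(l^--m)_+&\text{if }m\le l^+ .
\end{cases}
\]
In our ranges $l^+\ge0$ wherever $m_D$ or $h_{-\sigma}$ vanishes. Consequently
\begin{align}
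\Pi[h_t]&=2+x-\sqrt{x^2+(2r-t)_+^2}&&(t\ge0),\label{p1}\\
\Gamma:=\Pi[h_{-\sigma}]&=0.7+(1-r)^2-S(x,2r+\sigma)&&(\text{II--IV}),\label{p2}\\
\Pi[m_D]&\ge\tfrac12+(1-r)^2-S\bigl(|x-\tfrac14|,\,2r\mp\tfrac5{16}\bigr)&&(r\ge\tfrac15),\label{p3}\\
\Pi[\tfrac14\cos\chi]&=x+\tfrac54-\sqrt{(x+\tfrac54)^2-1}.\label{p4}
\end{align}
In (\ref{p3}) the upper sign applies for $r\le1/2$ and the lower sign for $r>1/2$.

\medskip\noindent\emph{Step 3: the pools $D,A$.} We claim that $\Pi[m_D]\ge p$. For $r\le1/5$ we have $m_D\le C(\chi,\pm r)$, so $\Pi[m_D]=1$. For $r\ge1/5$, the right side of (\ref{p3}) is at least $1-x$ provided $S\le2(r-\frac12)^2$. Squaring reduces this to $3x+3r-\frac12\ge0$ for the upper sign and $3x+3r+2\ge0$ for the lower sign. Both hold, which settles I--III. In IV we need
\[
(1.0325+1.45x)^2-(x-\tfrac14)^2-(2r+\tfrac5{16})^2\ge0 .
\]
Since $1.25r\le0.8x+0.49$, the left side is at least $1.1x^2-1.31x+0.41$, whose discriminant is negative.

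Now divide the content $\min(C,h_{-\sigma})$ between the densities $m_D$ and $m_A$. Filling $D$ first gives the profiles $(\Pi[m_D],\Gamma-\Pi[m_D])$. Filling $A$ first gives $(\Gamma-\Pi[m_A],\Pi[m_A])$. A convex combination, depending on $r$, therefore gives $D$ a profile at least $p$ and gives $A$ the profile
\[
A^*=\min\bigl(\Gamma-p,\ \Pi[m_A]\bigr).
\]

\medskip\noindent\emph{Step 4: the pool $B$.} Let $t=0.33$ in II and $t=\sigma$ otherwise. Give $B$ the content $\min(C,h_t)-\min(C,h_{-\sigma})$. This lies below the density $h_\sigma-h_{-\sigma}$, whose mass is $93/70$. Scale that density up to mass $4/3$.

The profile is $B^*=\Pi[h_t]-\Gamma$. In I it is at least $2-1.4=0.6$. Elsewhere
\[
B^*=0.3+t-S(x,2r-t)+S(x,2r+\sigma).
\]
In II we have $S(x,2r-t)\le0.03$. Indeed this means $r^4\le0.12r-0.0189$, which holds at $r=0.18$ and $r=0.4$, and between them by convexity. In III and IV,
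\[
S(x,2r-\sigma)-S(x,2r+\sigma)\le\frac{\sigma x^2}{4x-\sigma^2}\le\frac x8,
\]
so $B^*\ge0.66-x/8$. Thus $B^*\ge\frac35(1-u)$ in all four ranges.

\medskip\noindent\emph{Step 5: the pool $E$.} Take the density $0.48\sin\chi$ and the content $\min(C,h_{t+0.48})-\min(C,h_t)$. The contents of $D,A,B,E$ now sum to at most $C$. Let $E^*$ be the profile of $E$, given by (\ref{p1}). We have $\sqrt{x^2+y^2}\ge0.28x+0.96y$. For $r\ge0.4$ we also have $0\le2r-0.8\le1.25x$, and hence $\sqrt{x^2+(2r-0.8)^2}\le x+r-0.4$. These bounds give
\begin{equation}
\tfrac12E^*\ge
\begin{cases}
0.96r-0.1584-0.36x&\text{in II},\\
0.46r+0.025-0.36x&\text{in III, IV}.
\end{cases}\label{E}
\end{equation}
It remains to prove $A^*+\frac12E^*\ge\frac25p$. This amounts to the nonnegativity of
\[
T_1=\Gamma+\tfrac12E^*-1.4p\qquad\text{and}\qquad T_2=\Pi[m_A]+\tfrac12E^*-0.4p .
\]

In I we have $C(\chi,\pm r)\ge h_{-\sigma}-x\cos\chi$. Using this for the minus sign, and $h_{-\sigma}-C(\chi,r)\le(x\cos\chi-\sigma\sin\chi)_+$ for the plus sign, we get
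\[
\Gamma\ge1.4-x-S(x,\sigma)\ge1.4-1.05x .
\]
So $T_1\ge0$. Where $\tan\chi\le2$ we have $m_D\ge\frac18\cos\chi\ge x\cos\chi$, and thus $C\ge m_A$. Hence
\[
\Pi[m_A]\ge0.4-2x(1-2/\sqrt5)\ge0.4-x/4,
\]
and $T_2\ge0$.

In II, III and IV, the quantity $S(x,2r+\sigma)\le x^2/(4r+2\sigma)$ is at most $0.07x$, $0.125x$ and $0.29x$, respectively. To bound $\Pi[m_A]$, note that
\[
2\int m-\Pi[m]=\sum_\pm\int\bigl(m-C(\chi,\pm r)\bigr)_+
\]
has an integrand nondecreasing in $m$. Compare $m_A$ with $\frac14\cos\chi$. On $\tan\chi>1/\sigma$ both $m_A$ and $C(\chi,-r)$ vanish, while $\frac14\cos\chi$ has integral $9/596>0.015$. Therefore
\[
\Pi[m_A]\ge\Pi[\tfrac14\cos\chi]-0.085 .
\]
The convex function (\ref{p4}) is at least $\frac12-\frac23x$, which we use in II. It is also at least $1/(2x+\frac52)\ge\frac{11}{32}-\frac x8$, which we use in III and IV. Together with (\ref{p2}) and (\ref{E}), this yields
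\[
\begin{array}{c|c|c}
&T_1\ge&T_2\ge\\ \hline
{\rm II}&1.97r^2-1.04r+0.1416&-0.63r^2+0.96r-0.144\\
{\rm III}&1.915r^2-1.54r+0.325&-0.085r^2+0.46r-0.12\\
{\rm IV}&0.98r^2-1.54r+0.633&-0.305r^2+0.46r-0.032
\end{array}
\]
Each bound for $T_1$ has negative discriminant. Each bound for $T_2$ is concave and positive at both ends of its range. So $T_1,T_2\ge0$.

Finally, multiply the four contents by factors in $[0,1]$ depending on $r$, to obtain exactly the stated profiles and (\ref{AE}). \hfill$\square$

\medskip
We add three \emph{unlabelled} pools. The pool $Y$ is a point of mass $1$ with $\phi=1$. The pools $N_1,N_2$ are copies of $L_1,L_2$ with $\phi(\chi,a)$ replaced by $\phi(\chi,a)+\phi(\chi,-a)\le1$, and with the measures rescaled to masses $\frac25$ and $\frac43$. In these copies we call $\chi$ a \emph{tag}, to distinguish it from a label. The three profiles sum to
\begin{equation}
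1+\tfrac25w+\tfrac43u\le1+a^2 .\label{mute}
\end{equation}

For two pools $Z,Z'$ of equal mass $\mu$, let the block $(Z,Z')$ be their product space with the product measure divided by $\mu$. The first side uses the function $\phi_1$ of $Z$, and the second uses the function $\phi_2$ of $Z'$. Write $kZ$ for $Z$ with its measure multiplied by $k$. Let $\Omega$ be the disjoint union of
\begin{gather*}
(Y,Y),\quad(D,D),\quad(\tfrac25L_1,\tfrac25L_1),\quad(L_2,L_2),\\
(A,N_1),\quad(E,\tfrac35L_1),\quad(B,N_2),
\end{gather*}
and the mirror images of the last three. Its mass is an absolute constant, and each side uses each pool with total weight one.

With primes denoting functions of $b$, Eq.~(\ref{AE}) gives
\begin{align}
\int_\Omega\phi_1(a)\phi_2(b)={}&1+pp'+\tfrac4{25}ww'+\tfrac{21}{25}uu'+\tfrac25(pw'+wp')\nonumber\\
&+\tfrac35\bigl[(1-u)u'+u(1-u')\bigr]\nonumber\\
={}&1+(p+\tfrac25w+\tfrac35u)(p'+\tfrac25w'+\tfrac35u')=2 .\label{flat}
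\end{align}
The second equality uses $1-u=p+\frac25w-\frac25u$.

\section{The complete local model}

Let $M$ be the largest integer with $M^{2M+1}\le\epsilon^{-1/10}$, and put $\delta=1/M$. Then
\[
\delta=O\Bigl(\frac{\ln\ln(1/\theta)}{\ln(1/\theta)}\Bigr).
\]
We take $\theta$ small enough that $M$ exceeds a suitable absolute constant. For $j=1,\dots,M$ use the classes of Sec.~4 with
\[
\rho_1=\epsilon^{-1/2}M^{2j},\qquad\rho_2=\epsilon^{-1/2}M^{-2j}.
\]
All class boundaries lie between $\epsilon^{-0.4}$ and $\epsilon^{-0.6}$. The gaps $G_j$ of the first side are disjoint, as are the gaps $G'_j$ of the second. We first build a scheme ${\cal S}_j$ with kernel $2Q$ outside the gaps and no detections in them.

\medskip\noindent{\bf Responses on $\Omega$.} Call a label or tag $\chi$ \emph{active} if $|\cos\chi|\ge\delta$. For inner $a$ put
\[
f(a)=(1-\delta)\,n(a)\,\phi_1(a).
\]
For outer $a$ put $f(a)=H_a(\chi)$ if the pool of the \emph{other} side has an active label $\chi$, and $f(a)=0$ otherwise. Define $g$ symmetrically.

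Condition (\ref{excl}) can fail only for an inner $a$ and its perpendicular direction $a^\perp$, which is outer. We repair this as follows. Here $2|\alpha|\le2\epsilon^{0.4}<\delta$, so $f(a^\perp)=1$ exactly on the active labels of the other side's $L_1$ and $L_2$. Replace this value by $1-f(a)$.

Let $\frac12w_\delta(b)$ and $\frac12u_\delta(b)$ be the contributions of the active labels to the mean of $\phi(\cdot,b)$ in $L_1$ and $L_2$. The replacement affects the blocks $(E,\frac35L_1)$, $(\frac25L_1,\frac25L_1)$ and $(L_2,L_2)$. It lowers $\int f(a^\perp)\phi_2(b)$ by $k_1w_\delta(b)+k_2u_\delta(b)$, where $k_1,k_2$ depend only on $a$ and
\[
k_1\le\tfrac12E+\tfrac4{25}w\le\tfrac25-A,\qquad
k_2\le\tfrac{21}{25}u\le\tfrac43-\tfrac35(1-u).
\]
The bound by $\frac25-A$ follows from (\ref{AE}).

The right-hand sides are at most the integrals of $1-f(a)$ over the blocks $(A,N_1)$ and $(B,N_2)$. We can therefore choose $\nu_1,\nu_2\in[0,1]$ so that $\nu_i(1-f(a))$ has integral $k_i$ over the respective block. On the active tags of these two blocks set $f(a^\perp)=\nu_i(1-f(a))$. This restores exactly $k_1w_\delta(b)+k_2u_\delta(b)$. After the same repair for $g$, condition (\ref{excl}) holds, and the kernel is unchanged whenever at least one direction is inner.

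\medskip\noindent{\bf One inner and one outer direction.} Let $c\le C$ be the total content of the labelled pools, set to zero at inactive labels. For inner $a$ and outer $b$, the kernel of $\Omega$ is $(1-\delta)n(a)\int cH_b$. Add the scheme (\ref{mixed}) with $c'=C-(1-\delta)c$, and its counterpart with the sides exchanged. By (\ref{ks}), both mixed cases now have kernel $2Q$.

The active labels and the added scheme together give an inner load $2q$. The unlabelled pools give at most $q$, by (\ref{mute}). The inactive labels give $O(\delta)n$, because all densities are bounded. The inner loads are thus at most $(3+O(\delta))q$.

The outer loads so far are $O(\delta)q$. For the added schemes this follows from (\ref{outer}), since $\epsilon^2\rho_i^3\le\epsilon^{0.2}\le\delta$. For $\Omega$ it follows from $q\ge\frac12\epsilon^{-0.8}$ on outer directions.

\medskip\noindent{\bf Two inner directions.} By (\ref{two}) and (\ref{flat}), the missing kernel is
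\[
2\delta(2-\delta)\,n(a)n(b)\Bigl[1+\frac{2UV+U^2V^2}{\delta(2-\delta)}\Bigr].
\]
Since $|U|,|V|\le\delta$, scheme (\ref{near}) supplies it with $\gamma^2=3\delta$ and loads $O(\delta)n$.

\medskip\noindent{\bf Two outer directions.} The missing kernel is
\[
2\epsilon^{-2}s(a)s(b)\Bigl[1+\frac2{UV}+\frac1{U^2V^2}-\frac{\epsilon^2}2\int_\Omega\frac{f(a)}{s(a)}\,\frac{g(b)}{s(b)}\Bigr].
\]
Here $|U|,|V|\ge M$, $s(a)\ge\frac12(\epsilon M\rho_1)^2$ and $s(b)\ge\frac12(\epsilon M\rho_2)^2$. In (\ref{near}), the two middle terms therefore contribute at most $3\delta^2$ to $\gamma^2$, and the integral contributes $O(\delta^4)$. So (\ref{near}) supplies this kernel with $\gamma=O(\delta)$, loads at most $(2+O(\delta))q$ and mass $(2+O(\delta))\epsilon^{-2}$.

All other parts together have mass $O(\epsilon^{-1.2})$. The resulting scheme ${\cal S}_j$ thus has kernel $2Q\,(1-{\bf1}_{G_j}(a))(1-{\bf1}_{G'_j}(b))$ and satisfies
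\begin{equation}
\text{loads}\le(3+O(\delta))\,q,\qquad\text{mass}\le(2+O(\delta))\,\epsilon^{-2}.\label{final}
\end{equation}

\medskip\noindent{\bf Closing the gaps.} Combine the ${\cal S}_j$ with weights $1/M$. Put $G=\bigcup G_j$ and $G'=\bigcup G'_j$. For a uniformly random subset $J$ of $\{1,\dots,M\}$, put $G_J=\bigcup_{j\in J}G_j$ and $G'_{\bar J}=\bigcup_{j\notin J}G'_j$. The kernel still missing is $2Q/M$ times
\begin{align*}
&{\bf1}_G(a)+{\bf1}_{G'}(b)-\sum_j{\bf1}_{G_j}(a){\bf1}_{G'_j}(b)\\
&\qquad={\bf1}_G(a)+\bigl(1-{\bf1}_G(a)\bigr){\bf1}_{G'}(b)+4\,\bigl\langle{\bf1}_{G_J}(a){\bf1}_{G'_{\bar J}}(b)\bigr\rangle_J .
\end{align*}
The right side is a positive combination of products of indicators, with total weight $6$. For each product take a copy of the crude scheme ${\cal S}_0$, with $f$ and $g$ multiplied by the two indicators. These copies have total weight $6/M=6\delta$, so adding them preserves (\ref{final}).

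The kernel is now exactly $2Q$ for all $a$ and $b$. For small $\theta$, Lemma~1 applies with $\kappa=\frac32+O(\delta)$. This proves the left-hand inequality in (\ref{main}). \hfill$\square$

\section{Concluding remark}

Impact parameters do not exempt a local theory from Bell's inequalities, but hidden variables that govern detection can reproduce EPR data up to a certain efficiency. For weakly entangled photons and linear polarizers, the limiting value of that efficiency is exactly $2/3$. For each $\eta<2/3$ and all sufficiently small $\theta$, one local model reproduces every such experiment, whatever the number of angles and however non-detections are treated. For each $\eta>2/3$ and all sufficiently small $\theta$, two angles per side already exclude every local model.

The theorem concerns the limit $\theta\to0$. It does not show that $\eta^*(\theta)\ge2/3$ at every fixed $\theta$, and it does not cover elliptical polarizers or non-projective measurements. These questions are left open.

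\end{document}
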